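\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\bz}{\boldsymbol\zeta}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[The cross-section meets every gauge orbit]{Drinfeld--Sokolov reduction for difference operators: the cross-section meets every gauge orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Semenov-Tian-Shansky and Sevostyanov realize the classical deformed $W$-algebra on a cross-section for the unipotent $q$-gauge transformations of one Coxeter cell. We prove that this cross-section meets every gauge orbit of $q$-difference connections, for all simply connected semisimple groups and for formal, convergent or rational coefficients. More generally, we determine all double cosets of the maximal unipotent subgroup which a given orbit meets. The same holds for additive and elliptic difference equations. As a consequence, the Drinfeld--Sokolov reduction can be carried out on each gauge orbit, and any one orbit determines the r-matrix.
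\end{abstract}
\maketitle

\section*{Introduction}

The $q$-difference Drinfeld--Sokolov reduction of \cite{FRS}, \cite{SS} rests on two theorems. The first says that the unipotent gauge transformations of the Coxeter cell $\cM^s$ have a cross-section $\cS$, which is the loop version of Steinberg's cross-section \cite{St}. The second singles out the r-matrix for which $\cS$ inherits a Poisson structure. Both concern connections which already lie in $\cM^s$. Steinberg's theorem, on the other hand, tells which conjugacy classes of the whole group are reached: they are the regular ones. We prove the corresponding global statement for difference connections. Here no regularity condition is needed, and $\cS$ meets every gauge orbit. The same is true of every double coset $NnN$, where $n$ normalizes the Cartan subgroup and its image in the Weyl group involves all simple reflections.

The cross-section theorem has been extended to other Weyl group elements in \cite{Se}, \cite{HL}, \cite{M}, \cite{NTY}, for the action of a unipotent group on a cell. For differential equations the global question was treated by Frenkel and Zhu \cite{FZ} on the formal disc and by Arinkin \cite{A} on curves. Two results are closest to ours. Nie \cite{Nie} determined the Frobenius-twisted conjugacy classes of a loop group which meet Steinberg's cross-section, using Kottwitz's classification of these classes by discrete invariants. The recent paper \cite{GE} shows that every meromorphic difference connection can be brought into the closure of the Coxeter double coset of the Borel subgroup, and every irreducible one into the double coset itself. Our theorem needs no irreducibility and covers all Weyl group elements. Above all, it allows one to prescribe the Cartan component, that is, the $\operatorname{rank}G$ functions by which a general difference oper differs from a point of $\cM^s$. This is what the reduction requires. It does not follow from the existence of an oper structure even for $SL(2)$, and it fails over the function field of a surface.

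We state the main theorem in section 1 and apply it to the Poisson reduction in section 2. Section 3 studies products of Bruhat cells. In section 4 we prove an implicit function theorem for gauge transformations with rational coefficients. The main theorem is proved in section 5. Section 6 shows by examples that the hypotheses on the field of coefficients cannot be dropped.

\section{Gauge orbits and abstract difference operators}

Let $G$ be a connected simply connected complex semisimple group, $B=HN$ a Borel subgroup, $\overline N$ the opposite unipotent subgroup, $W$ the Weyl group and $w_0$ its longest element. For each simple root $\alpha_i$ fix a root homomorphism $SL(2)\to G$, and denote by $x_i(a)$, $\bar x_i(a)$, $\dot s_i$ the images of
\[
\begin{pmatrix}1&a\\0&1\end{pmatrix},\qquad
\begin{pmatrix}1&0\\a&1\end{pmatrix},\qquad
\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
Multiplying the $\dot s_i$ along a reduced word gives a representative $\dot w$ of $w\in W$. Put
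\[
C_w=N\dot wN,\qquad S_w=(N\cap\dot w\overline N\dot w^{-1})\dot w .
\]
Multiplication gives isomorphisms $C_w\simeq S_w\times N$ and $BwB\simeq H\times C_w$. The factor in $H$ is called the \emph{Cartan component}. Let $P_w$ be the smallest parabolic subgroup containing $B$ and $\dot w$. We say that $w$ has \emph{full support} if $P_w=G$, and that it is \emph{elliptic} if it fixes no nonzero vector in the span of the coroots. A Coxeter element is a product of all simple reflections in some order; it is elliptic.

The coefficients of our connections lie in a field $K$ with an automorphism $f\mapsto\tau f=f^\tau$, of one of the following kinds.
\begin{enumerate}
\item[(F1)] $K=\C(X)$, where $X$ is a smooth connected projective curve, and $\tau$ is an automorphism of $X$ of infinite order.
\item[(F2)] $K=\C((z))$ and $f^\tau(z)=f(qz)$, where $q\in\C^\times$ is not a root of unity.
\item[(F3)] $K$ is the field of convergent Laurent series and $f^\tau(z)=f(qz)$, where $0<|q|<1$.
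\end{enumerate}
Case (F1) consists of $z\mapsto qz$ and $z\mapsto z+1$ on $\mathbb P^1$ and of the translations of infinite order of elliptic curves. The group $G(K)$ acts on the space of connections $\cC=G(K)$ by
\[
v\cdot L=v^\tau Lv^{-1}.
\]
We write $\cN=N(K)$.

\begin{theorem}\label{main}
Let $w\in W$ and $h\in H(K)$. A gauge orbit meets $\cN h\dot w\cN$ if and only if it meets $h\,[P_w,P_w](K)$. In particular, if $w$ has full support, then $\cN h\dot w\cN$ meets every gauge orbit.
\end{theorem}

The sets $\cN h\dot w\cN$ are all the double cosets of $\cN$ in $G(K)$. For a Coxeter element $s$, the cell and the cross-section of \cite{SS} are $\cM^s=C_{s^{-1}}(K)$ and $\cS=S_{s^{-1}}(K)$. The choice of a representative of $s$ in $G$ is immaterial, since any two are conjugate under $H$. We denote by $\mathbf w$ the positive braid corresponding to $w$.

\begin{corollary}\label{cor}
Every gauge orbit meets $\cS$. More generally, every gauge orbit meets $S_w(K)$ if some power of $\mathbf w$ is divisible by $\mathbf w_0$.
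\end{corollary}

The theorem is proved in section \ref{proof}; the corollary follows from it and lemma \ref{cross}. The braid condition holds for Coxeter elements \cite{BS}, and more generally for the elliptic elements of minimal length which define the He--Lusztig slices (see \cite{HL}, \cite{M}).

For $G=SL(n)$ the corollary says that every system $\tau\psi+L\psi=0$ with $\det L=1$ is equivalent to an equation
\[
\tau^n\phi+u_{n-1}\tau^{n-1}\phi+\dots+u_1\tau\phi+\phi=0,\qquad u_i\in K.
\]
The cyclic vector lemma \cite[Theorem B.2]{HS} gives a scalar equation with last coefficient $a^\tau/a$, where $a$ is the Casoratian of the cyclic vector. The point is that $a$ may be prescribed. For arbitrary $G$, the functions which describe the singularities of a $q$-oper \cite{FKSZ} may likewise be prescribed within each gauge class.

\smallskip
{\em Remark.} A gauge transformation $y\in H(K)$ multiplies the Cartan component by $y^\tau w(y)^{-1}$. In case (F1) the quotient of $H(K)$ by these elements is uncountable, so the Cartan component cannot be removed in this way. The reduction to $B$ itself has to be changed. $\square$

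\section{Poisson reduction of a gauge orbit}

In this section $K$ is as in (F2). Equip $\mathfrak g(K)$ with the invariant form $\langle\xi,\eta\rangle=\operatorname{Res}(\xi,\eta)\,dz/z$, and let $P_+,P_0$ be the projections onto $\mathfrak n(K),\mathfrak h(K)$ in the triangular decomposition. As in \cite{SS}, let $\theta$ be an orthogonal operator on $\mathfrak h(K)$ which commutes with $\tau$ and for which $1-\theta$ is invertible. Put
\[
r_+=P_++(1-\theta)^{-1}P_0,\qquad r_-=r_+-1 .
\]
An element $\nabla\in\mathfrak g(K)$ defines the covector $\xi L\mapsto\langle\nabla,\xi\rangle$ at $L\in\cC$. The gauge covariant Poisson structure of \cite[section 2.2]{SS} assigns to it the Hamiltonian vector
\begin{equation}\label{ham}
(r_+Z)L-L(\tau^{-1}r_-Z),\qquad Z=\nabla-\tau(\Ad L^{-1}\nabla).
\end{equation}
We use the criterion of \cite[section 2.3]{SS} pointwise. Thus, for an $\cN$-invariant submanifold $V$, the quotient $V/\cN$ is called a Poisson submanifold of $\cC/\cN$ if at each $L\in V$ the covectors which annihilate the $\cN$-orbit have Hamiltonian vectors tangent to $V$. By the tangent space of a transversal intersection we mean the intersection of the tangent spaces. Let $R_s$ denote the action of $s$ on $\mathfrak h(K)$.

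\begin{theorem}\label{poisson}
Let $\cO\subset\cC$ be any gauge orbit. The intersection $\cO\cap\cM^s$ is nonempty and transversal. Its quotient by $\cN$ is a Poisson submanifold of $\cC/\cN$ if and only if $\theta=R_s\tau$.
\end{theorem}

Taking the union over all orbits one recovers the reduction theorem of \cite{SS}. The essential new assertion is that the intersection is nonempty; the computation below is that of \cite{SS}, carried out at a single point.

\begin{proof}
Put $c=s^{-1}$. The intersection is nonempty by theorem \ref{main}; let $L$ belong to it. For $\xi,\xi'\in\mathfrak b(K)$ the vector $\xi L-L\xi'$ is tangent to $BcB$ and changes the Cartan component by $P_0\xi-cP_0\xi'$. The operator $\tau-c$ is invertible on $\mathfrak h(K)$. Hence $T_L\cO+T_L\cM^s$ contains the tangent space of $(BcB)(K)$. The latter space and $T_L\cO$ span $T_L\cC$, by lemma \ref{split}(ii) and formula (\ref{E}) below, which is valid over any difference field.

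The vector (\ref{ham}) is the infinitesimal gauge transformation by $\tau^{-1}(r_+Z-\nabla)$, so it is tangent to $\cO$. The covector $\nabla$ annihilates the $\cN$-orbit exactly when $Z\in\mathfrak b(K)$. In that case (\ref{ham}) is tangent to $\cM^s$ if and only if
\[
(1-c\tau^{-1}\theta)(1-\theta)^{-1}P_0Z=0 .
\]
It remains to see that $P_0Z$ can be arbitrary. Given $a\in\mathfrak h(K)$, pair $a$ with the differential of the Cartan component. This is a $K$-linear form on $T_L(BcB)$; extend it $K$-linearly to get $\nabla$. Then $\langle Z,\tau\xi\rangle=\langle a,(\tau-c)P_0\xi\rangle$ for $\xi\in\mathfrak b(K)$. Thus $Z\in\mathfrak b(K)$ and $P_0Z=(1-R_s\tau)a$, and $1-R_s\tau$ is invertible.
\end{proof}

\section{Products of Bruhat cells}

For the sake of induction, $G$ is from now on a connected reductive group with simply connected derived group $G'$. Put $H'=H\cap G'$ and $B'=B\cap G'$. Write $s_i(a)=x_i(a)\dot s_i$. For $b\ne0$, matrix multiplication gives
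\begin{align}
s_i(a)s_i(b)&=s_i(a-b^{-1})\,\alpha_i^\vee(b)\,x_i(-b^{-1}),\label{ss}\\
\bar x_i(b)&=x_i(b^{-1})\,\alpha_i^\vee(b^{-1})\dot s_i\,x_i(b^{-1}).\label{xbar}
\end{align}

For a word $i_1\dots i_k$ representing a positive braid $\beta$, let $C(\beta)=C_{s_{i_1}}\times^N\dots\times^NC_{s_{i_k}}$. Let $S(\beta)\simeq\A^k$ consist of its points $[s_{i_1}(a_1),\dots,s_{i_k}(a_k)]$, so that $C(\beta)\simeq S(\beta)\times N$. The pair $S(\beta)\subset C(\beta)$, with the action of $N\times N$ and the multiplication map to $G'$, depends up to isomorphism only on $\beta$. For $\beta=\mathbf w$ it is $S_w\subset C_w$; see \cite[2.7--2.9]{HL}.

The next lemma is the existence part of the cross-section theorems of \cite{SS}, \cite{HL}, \cite{M}. We recall the argument of \cite{HL} in a form valid for every $\tau$.

\begin{lemma}\label{cross}
If $\mathbf w^m=\mathbf w_0\beta$ with $\beta$ positive, every $\cN$-orbit in $C_w(K)$ meets $S_w(K)$.
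\end{lemma}

\begin{proof}
Start with $g_0n_0$, and define $g_k\in S_w(K)$, $n_k\in\cN$ by $n_k^\tau g_k=g_{k+1}n_{k+1}$. All the $g_kn_k$ lie in one orbit. In $C(\mathbf w^m)$ we have
\[
\tau^m(n_0)\,[\tau^{m-1}g_0,\dots,g_{m-1}]=[\tau^{m-1}g_1,\dots,g_m]\,n_m .
\]
Since $S(\mathbf w^m)=N\dot w_0\times S(\beta)$ is stable under left multiplication by $N$, we get $n_m=1$.
\end{proof}

Call a morphism $\mu:V\to V'$ \emph{split} at $a_0$ if there is a morphism $\rho$ from a Zariski neighbourhood of $(a_0,\mu(a_0))$ in $V\times V'$ to $V$ such that
\[
\mu(\rho(a,b))=b,\qquad \rho(a,\mu(a))=a .
\]
Projections of products and open immersions are split everywhere. The property is stable under base change and composition, and it implies that $d\mu$ is surjective at $a_0$.

\begin{lemma}\label{split}
{\rm(i)} Over any extension of $\C$, a $B'\times N$-equivariant morphism to a coset of $G'$ is split at all points lying over $Bw_0B$.

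{\rm(ii)} If $c$ is a Coxeter element, then for some $m$ the multiplication map $(B'cB')^m\to G'$ is split everywhere.

{\rm(iii)} If $w$ has full support, then for some $m$ the multiplication map $C_w^m\to G'$ is split on a dense open subset $\Omega_w$.
\end{lemma}

\begin{proof}
(i) The group $B'\times N$ acts simply transitively on the intersection of $Bw_0B$ with the coset. Define $\rho(a,b)$ by applying to $a$ the element which carries $\mu(a)$ to $b$.

(ii) Write $\mathbf c^m=\beta\mathbf w_0$. Collecting the Cartan components and discarding a factor $(H'\times N)^{m-1}$, we are left with the multiplication map $S(\beta)\times B'w_0B'\to G'$. It is an open immersion into $S(\beta)\times G'$ followed by a projection.

(iii) As a variety over $G'$, the product $C_w^m$ is $N^{m-1}\times C(\mathbf w^m)$, and $C(\beta)\to G'$ is a base change of $S(\beta)\to G'/N$. We study the latter map by an induction of the kind used by Deodhar \cite{D}. We claim that it is birationally of the form
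\[
(C_u/N)\times\Gm^k\to G'/N,\qquad (g,b)\mapsto g\chi(b),
\]
where $u\in W$ and $\chi:\Gm^k\to H'$ is a homomorphism.

Multiply on the left by $s_i(a)$. If $s_iu>u$, then $\A^1\times C_u/N\simeq C_{s_iu}/N$, and we replace $u$ by $s_iu$. If $u'=s_iu<u$, write $g=s_i(a')g'$ with $g'\in C_{u'}/N$. By (\ref{ss}),
\[
s_i(a)g=s_i(a-1/a')\,g''\cdot(u'^{-1}\alpha_i^\vee)(a'),
\]
where $g'\mapsto g''$ is an automorphism of $C_{u'}/N$ depending on $a'\in\Gm$. So $u$ is unchanged, and $\chi$ acquires the cocharacter $-u^{-1}\alpha_i^\vee$. This proves the claim.

Each copy of $\mathbf w$ increases $u$ until $u=w_0$. The next copy contributes all the $-w_0\alpha_i^\vee$, which form a basis of the cocharacter lattice of $H'$. Then $\chi$ is the projection of a product of tori onto a factor. Since $(C_{w_0}/N)\times H'$ is open in $G'/N$, our map is birationally a projection.
\end{proof}

Let $w$ have full support and let $M\in hC_w(K)$, $h\in H(K)$. Put $h_{(0)}=1$ and $h_{(j+1)}=\tau^j(h)\,w(h_{(j)})$. The isomorphisms
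\begin{equation}\label{untwist}
\tau^j(h)C_w\to C_w,\qquad g\mapsto h_{(j+1)}^{-1}\,g\,h_{(j)},
\end{equation}
identify multiplication on $\tau^{m-1}(h)C_w\times\dots\times hC_w$ with multiplication on $C_w^m$, up to translation by $h_{(m)}$. We call $M$ \emph{generic} if they take $(\tau^{m-1}M,\dots,M)$ into $\Omega_w$. This requires the $m$-tuple to lie in a dense open subset of $\prod_j(BwB\cap\tau^j(h)G')$.

We shall use the fact that a $\C$-subspace of $K^n$ which spans $K^n$ over $K$ is Zariski dense. As the powers of $\tau$ are linearly independent over $K$, it shows in particular that $hC_w(K)$ contains generic elements.

\section{Deformations of gauge transformations}

Until section \ref{laurent} we assume (F1). The set $X^\tau$ of fixed points has at most two elements, all other orbits of $\tau$ are infinite, and $K^\tau=\C$. For $p\in X$ let $O_p\subset K_p$ be the completions and $\pi_p\in K$ a uniformizer. The method of this section is a nonlinear version of patching over $\C((t))$, for which see Harbater and Hartmann \cite{HH}.

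\subsection{The ring of parameters}

Let $R\subset K[[t]]$ be the localization of $K\otimes_\C\C[[t]]$ at the prime ideal $(t)$, and let $R_p\subset K_p[[t]]$ be the localization of $O_p[[t]]$ at $(t)$. Let $\mathbf K$ be the ring of adeles of $K$. Denote by $\mathbf R\subset\mathbf K[[t]]$ the ring of series whose component at $p$ lies in $R_p$ for all $p$, and in $O_p[[t]]$ for almost all $p$. We let $\tau$ fix $t$. An element of $\mathbf R$ with constant term in $K^\times$ is invertible. Therefore $R\subset\mathbf R$, and a rational function over $R$ which is regular at the origin modulo $t$ can be evaluated on $t\mathbf R$, with values in $\mathbf R$.

\begin{lemma}\label{alg}
$\mathbf R\cap K[[t]]=R$.
\end{lemma}

\begin{proof}
Let $f$ be in the intersection. At each of the finitely many $p$ where $f\notin O_p[[t]]$, the Weierstrass preparation theorem gives a monic polynomial $g_p\in\C[[t]][\pi_p]$ with $g_pf\in O_p[[t]]$. The product $g$ of the $g_p$ is a unit of $R$. The poles of all coefficients of $gf$ are bounded by a single divisor, so $gf\in K\otimes\C[[t]]$.
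\end{proof}

Identities over $R$ can be \emph{specialized}. Finitely many elements of $R$ are quotients of elements of $K\otimes A$, where $A\subset\C[[t]]$ is a finitely generated subalgebra containing $t$. A general homomorphism $A\to\C$ takes them to elements of $K$, compatibly with $\tau$. It keeps the nonzero ones nonzero and preserves their $\pi_p$-adic orders at the points of $X^\tau$.

\subsection{An implicit function theorem}

On the big cell $\overline NH'N$ of $G'$ we use logarithmic coordinates on $\overline N$ and $N$, and the coordinates $\omega_i-1$ on $H'$, where the $\omega_i$ are the fundamental weights. An element of $R$ has \emph{level} $\nu$ if it lies in $tR$ and in $t\pi_p^\nu O_p[[t]]$ for all $p\in X^\tau$. A point has level $\nu$ if its coordinates do.

A \emph{chart} at $M\in G(K)$ will mean any rational map $\sigma:\A^r_K\dashrightarrow MG'$ which is regular at $0$, with $\sigma(0)=M$. Letting $\tau$ act on the coefficients of $\sigma$, put
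\[
\mu_\sigma(\zeta_0,\dots,\zeta_{m-1})=\sigma^{\tau^{m-1}}(\zeta_{m-1})\cdots\sigma^\tau(\zeta_1)\,\sigma(\zeta_0).
\]
This is a rational map to a coset of $G'$. If $M\in BcB$ for a Coxeter element $c$, the standard coordinates on $BcB\cap MG'\simeq H'\times C_c$, centered at $M$, define the \emph{Coxeter chart}. For this chart $\mu_\sigma$ is split at $0$, by lemma \ref{split}(ii) and (\ref{untwist}).

\begin{proposition}\label{ift}
Let $\mu_\sigma$ be split at $0$. There is an integer $\nu\ge1$ with the following property. Let $u\in G'(R)$ and $y\in H'(R)$ have level $\nu$, and let $\mu_{y\sigma}$ be split at $0$ over $R$, as is automatic for $y=1$. Then the equation
\begin{equation}\label{eq}
v\cdot(Mu)=y\,\sigma(\zeta)
\end{equation}
has a solution $v\in G'(R)$, $\zeta\in R^r$ of level $0$. Moreover:

{\rm(i)} for a given nonzero polynomial $f$ over $K$, the solution may be chosen so that $f(\zeta,\tau\zeta,\dots,\tau^k\zeta)\ne0$;

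{\rm(ii)} if $\sigma$ is a Coxeter chart, the same $\nu$ serves for all charts $y_0\sigma$, where $y_0\in H'(K)$ lies in $H'(O_p)$ for every $p\in X^\tau$.
\end{proposition}

\begin{proof}
Let $\eta\in\A^n$ be the coordinates of $v$, and put $\xi=(\eta,\zeta)$. Equation (\ref{eq}) says that $v^\tau=y\sigma(\zeta)vu^{-1}M^{-1}$, or in coordinates $\tau\eta=\Phi(\xi)$. Here $\Phi(\xi)=\Phi^0(\xi,\delta)$, where $\delta$ denotes the coordinates of $(u,y)$, and $\Phi^0$ is a rational map over $K$ which is regular and zero at the origin. Let $\Phi_\eta,\Phi_\zeta$ be the Jacobian matrices of $\Phi^0$ there. The equation becomes
\begin{equation}\label{Dxi}
D\xi=\Psi(\xi),\qquad D\xi=\tau\eta-\Phi_\eta\eta-\Phi_\zeta\zeta,
\end{equation}
where $\Psi\in(t)+(\xi)^2$.

Let $\Phi^{[j]}(\eta,\zeta_0,\dots,\zeta_{j-1})$ be the $j$-th iterate of the equation, which expresses $\tau^j\eta$ through $\eta,\zeta,\dots,\tau^{j-1}\zeta$. Put $\bz=(\zeta_0,\dots,\zeta_{m-1})$. Then $\Phi^{[m]}$ gives the coordinates of $\mu_{y\sigma}(\bz)\,v\,(\tau^{m-1}(Mu)\cdots Mu)^{-1}$. The splitting therefore provides a rational map $\rho$ over $R$, regular and zero at the origin modulo $t$, such that
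\begin{equation}\label{rho}
\Phi^{[m]}(\eta,\rho(\eta,\eta',\bz))=\eta',\qquad
\rho(\eta,\Phi^{[m]}(\eta,\bz),\bz)=\bz .
\end{equation}

\emph{Step 1. The linear equation.} Put $\psi=\Phi_\eta\tau^{-1}$, and define matrices $F_j$ over $K$ by $\psi^j\Phi_\zeta=F_j\tau^{-j}$. At the origin and modulo $t$ we have $\partial\Phi^{[m]}/\partial\zeta_{m-1-j}=\tau^{m-1}(F_j)$. Since $d\mu_\sigma$ is surjective, there are matrices $F'_j$ with $\sum_{j<m}F_jF_j'=1$; this is Kalman's controllability condition. Define a difference operator with coefficients in $K$ by
\begin{equation}\label{E}
E=-\sum_{j<m}\bigl(\tau^{-1}(1+\psi+\dots+\psi^{j-1})\Phi_\zeta\tau^jF'_j,\ \tau^jF'_j\bigr).
\end{equation}
From $(\tau-\Phi_\eta)\tau^{-1}=1-\psi$ we get $DE=\sum\psi^j\Phi_\zeta\tau^jF_j'=1$. Put $Q=1-ED$, so that $DQ=0$.

\emph{Step 2. Solutions at the fixed points.} At $p\in X^\tau$ the automorphism $\tau$ preserves the order. Choose $\kappa\ge1$ such that, at each of these points, $E$ lowers the order by at most $\kappa$, and the Taylor coefficients of $\Phi^0$ of degree $k$ have order at least $-k\kappa$. Take $\nu=5\kappa$, and put $U_p=t\pi_p^{3\kappa}O_p[[t]]^{n+r}$. For $\xi\in U_p$ every term of $\Psi(\xi)$ has order at least $4\kappa$. So $E\Psi$ maps $U_p$ to itself, and it is a $t$-adic contraction. Thus for $\xi\in U_p$ with $D\xi=0$ the equation
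\begin{equation}\label{fixed}
\tilde\xi=\xi+E\Psi(\tilde\xi)
\end{equation}
has a unique solution in $U_p$, and this solution satisfies (\ref{Dxi}).

\emph{Step 3. Adelic solutions.} Let $\xi\in t\mathbf R^{n+r}$ satisfy $D\xi=0$ and lie in $U_p$ at the fixed points. We attach to it a solution $\Pi(\xi)=(\tilde\eta,\tilde\zeta)\in t\mathbf R^{n+r}$ of (\ref{Dxi}). At the fixed points we use (\ref{fixed}). Choose a $\tau^m$-stable set $X_0$ such that $X\setminus X^\tau$ is the disjoint union of the sets $\tau^jX_0$, $0\le j<m$. To give an adele off $X^\tau$ is the same as to give its first $m$ shifts on $X_0$. We put, on $X_0$,
\begin{align*}
(\tilde\zeta,\dots,\tau^{m-1}\tilde\zeta)&=\rho(\eta,\tau^m\eta,\zeta,\dots,\tau^{m-1}\zeta),\\
\tau^j\tilde\eta&=\Phi^{[j]}(\eta,\tilde\zeta,\dots,\tau^{j-1}\tilde\zeta),\qquad 0\le j<m .
\end{align*}
Then $\tilde\eta=\eta$ on $X_0$, and hence $\tau^m\tilde\eta=\tau^m\eta$ on $X_0$. By the first identity in (\ref{rho}), the last formula holds also for $j=m$. So $\tau\tilde\eta=\Phi(\tilde\eta,\tilde\zeta)$ everywhere.

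If $\gamma\in\mathbf K^{n+r}$, $D\gamma=0$, and $\gamma$ has order at least $3\kappa$ on $X^\tau$, then for $k\ge1$
\begin{equation}\label{cong}
\Pi(\xi+t^k\gamma)\equiv\Pi(\xi)+t^k\gamma\pmod{t^{k+1}} .
\end{equation}
At the fixed points this follows from (\ref{fixed}). Elsewhere the coefficient of $t^k$ changes by the linearization of the above formulas, applied to $\gamma$. The condition $D\gamma=0$ says that the shifts of the $\eta$-component of $\gamma$ are given by the linearizations of the $\Phi^{[j]}$. By the second identity in (\ref{rho}), the linearized formulas therefore return $\gamma$.

\emph{Step 4. A global solution.} By the Riemann--Roch theorem there is a lattice $\Lambda=\prod_p\pi_p^{d_p}O_p^{n+r}$, with almost all $d_p$ zero, such that $K^{n+r}+\Lambda=\mathbf K^{n+r}$ and $Q\Lambda$ has order at least $3\kappa$ on $X^\tau$. Indeed, take $d_p$ large on $X^\tau$, and then very negative at one other point. The map $\Pi$ is defined on all series without constant term with coefficients in $Q\Lambda$.

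Suppose that $\xi$ is such a series, and that the coefficients of $\Pi(\xi)$ below $t^k$ lie in $K^{n+r}$. Let $\gamma$ be the coefficient of $t^k$. By (\ref{Dxi}), $D\gamma$ depends only on the lower coefficients, so $D\gamma\in K^n$. Write $\gamma=\gamma_0+\gamma_1$ with $\gamma_0\in K^{n+r}$ and $\gamma_1\in\Lambda$. Then
\[
\gamma-Q\gamma_1=ED\gamma+Q\gamma_0\in K^{n+r}.
\]
By (\ref{cong}), replacing $\xi$ with $\xi-t^kQ\gamma_1$ makes one more coefficient rational. Starting from $\xi=0$ we obtain in the limit a series for which $\Pi(\xi)\in K[[t]]^{n+r}$. By lemma \ref{alg} this solution lies in $tR^{n+r}$, and by step 2 it has level $0$.

\emph{Step 5. Proof of {\rm(i)}.} At the stage $k=1$ we may also add $tQ\chi$ to $\xi$, for any $\chi\in K^{n+r}$ of order at least $d_p$ at each $p\in X^\tau$; we then enlarge $\Lambda$ off $X^\tau$ so that it contains $\chi$. This adds $Q\chi$ to the first coefficient of the solution. We claim that the $\zeta$-components of $(Q\chi,\tau Q\chi,\dots,\tau^kQ\chi)$ span $K^{r(k+1)}$.

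Otherwise there is a nonzero row $F$ of difference operators with $(0,F)Q\chi=0$ for all such $\chi$. The values of $\chi$ at finitely many points off $X^\tau$ are arbitrary, so $(0,F)Q=0$. Thus $(0,F)=F'D$, where $F'=(0,F)E$. The first component gives $F'(\tau-\Phi_\eta)=0$. Looking at the highest power of $\tau$ we get $F'=0$, and so $F=0$, a contradiction.

These vectors are therefore Zariski dense. We choose $\chi$ so that the lowest homogeneous part of $f$ does not vanish on the first coefficient of $\zeta$ and its shifts.

\emph{Step 6. Proof of {\rm(ii)}.} Replacing $\sigma$ by $y_0\sigma$ replaces $\Phi^0$ by $\Ad y_0\circ\Phi^0$, and $\Ad y_0$ is linear in our coordinates. The matrices $F_j$ become Laurent polynomials over $K$ in $y_0,\tau^{-1}y_0,\dots,\tau^{1-m}y_0$. Regard these as independent variables. By lemma \ref{split}(ii), the matrix $(F_0,\dots,F_{m-1})$ is surjective for all their values in $H'(\overline K)$. By the Nullstellensatz the $F'_j$ may be taken to be Laurent polynomials as well. Hence $\kappa$ can be chosen independently of $y_0$.
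\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

From now on, two connections are \emph{equivalent} if they are related by a gauge transformation in $G'(K)$. We prove the following form of the theorem.

\begin{theorem}\label{red}
Let $w$ have full support and let $h\in H(K)$. Every $L\in hG'(K)$ is equivalent to an element of $hC_w(K)$.
\end{theorem}

This implies theorem \ref{main}. The condition there is necessary, since $C_w\subset[P_w,P_w]$. Conversely, for $L\in h[P_w,P_w](K)$ apply theorem \ref{red} to the Levi component of $L$. The unipotent radical of $P_w$ is normalized by the Levi subgroup and contained in $N$, so the same gauge transformation takes $L$ into $\cN h\dot w\cN$.

\subsection{Changing the Cartan component}

Let $T$ be the Zariski closure of $\tau^\Z$ in $\operatorname{Aut}X$. It is $\Gm$, $\mathbb G_a$ or $X$. It fixes $X^\tau$ pointwise and acts simply transitively on the complement. Put $e=|W|$ and $\Nm f=f\,\tau(f)\cdots\tau^{e-1}(f)$. For $\nu\ge1$ let $\Gamma_\nu\subset K^\times$ consist of the functions congruent to $1$ modulo $\pi_p^\nu$ at all $p\in X^\tau$.

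\begin{lemma}\label{div}
Let the orders of $f\in K^\times$ at the points of $X^\tau$ be divisible by $e$. Then $f=\Nm(f_0)\prod_{j=1}^kf_j^{\gamma_j}/f_j$ for some $f_0\in K^\times$, $f_j\in\Gamma_\nu$ and $\gamma_j\in T$.
\end{lemma}

\begin{proof}
The multiplier $q_p$ of $\tau$ at $p\in X^\tau$ is either $1$ or not a root of unity. On the graded pieces of $O_p^\times$ the map $\Nm$ acts as the $e$-th power on $\C^\times$, and then by the nonzero factors $1+q_p^n+\dots+q_p^{n(e-1)}$. So $f\in\Nm K_p^\times$, and by approximation we may assume that $f\in\Gamma_\nu$.

On the group of $T$-coinvariants of $\Gamma_\nu$ the map $\Nm$ is the $e$-th power. We must therefore show that $\Gamma_\nu/\Gamma_\nu^e$ has trivial coinvariants. Since $\Gamma_1/\Gamma_\nu$ is uniquely divisible, $\Gamma_\nu/\Gamma_\nu^e\simeq\Gamma_1/\Gamma_1^e$. Identify the divisors on $X\setminus X^\tau$ with $\Z[T]$, and let $I$ be the augmentation ideal, so that $I/I^2\simeq T$. The divisor map takes $\Gamma_1$ onto $I$ if $T=\mathbb G_a$, and onto $I^2$ in the other two cases. Its kernel is trivial or $\C^\times$. The groups $\C^\times$ and $I/I^2$ are divisible, and so is $I^2/I^3$, being a quotient of $T\otimes T$. Hence the coinvariants of $\Gamma_1$ are divisible, as required.
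\end{proof}

\begin{proposition}\label{cartan}
Let $w$ be elliptic, let $M\in h_1C_w(K)$ be generic, and let $h\in h_1H'(K)$. If $\ord_p\omega_i(h/h_1)$ is divisible by $e$ for all $i$ and all $p\in X^\tau$, then $M$ is equivalent to an element of $hC_w(K)$.
\end{proposition}

\begin{proof}
As $1+w+\dots+w^{e-1}=0$ on the coroot lattice, every element of $\Nm H'(K)$ has the form $y^\tau w(y)^{-1}$ with $y\in H'(K)$. So it suffices to reach $h$ modulo $\Nm H'(K)$.

Let $\sigma$ be an isomorphism of an affine space with $h_1C_w$, centered at $M$. Since $M$ is generic, (\ref{untwist}), applied to $yh_1$, shows that $\mu_{y\sigma}$ is split at $0$ over $R$ for every $y\in H'(R)$ congruent to $1$ modulo $t$. Take $\nu$ from proposition \ref{ift}. By lemma \ref{div} there are $y_1,\dots,y_k\in H'(K)$ with $\omega_i(y_j)\in\Gamma_\nu$, and a point $\gamma\in T^k$, such that
\[
h\equiv h_1y(\gamma)\pmod{\Nm H'(K)},\qquad\text{where}\quad y(\delta)=\prod_jy_j^{\delta_j}/y_j .
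\]
Choose a Zariski dense formal arc $\delta(t)\in T^k(\C[[t]])$ with $\delta(0)=1$. Since $T$ fixes $X^\tau$, the element $y(\delta(t))\in H'(R)$ has level $\nu$. Apply proposition \ref{ift} with this $y$ and $u=1$. Specialize the solution, including the coordinates of $\delta(t)$ in the algebra $A$. The map $\operatorname{Spec}A\to T^k$ is dominant. So $M$ is equivalent to an element of $h_1y(\delta)C_w(K)$ for all $\delta$ in a dense open subset of $T^k$.

The subgroup $\tau^{e\Z}$ is dense in $T$. Hence this open subset contains a point $\delta=(\gamma_j\tau^{en_j})_j$ with $n_j\in\Z$. Since $\tau^e(f)/f=\Nm(f^\tau/f)$, for this point $y(\delta)\equiv y(\gamma)$ modulo $\Nm H'(K)$.
\end{proof}

\subsection{Coxeter elements: irreducible connections}

Let $w=c$ be a Coxeter element, and suppose that no connection equivalent to $L$ lies in a proper standard parabolic subgroup. We deform a point of the cell and pass to a limit, following the general plan of \cite{A}.

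Choose a generic $M\in hC_c(K)$, and let $\sigma$ be an isomorphism of an affine space with $hC_c$, centered at $M$. The group $G'(K)$ is generated by root subgroups, so $M^{-1}L=\prod_jx_{\beta_j}(f_j)$. Put
\[
u=\prod_jx_{\beta_j}\Bigl(\frac{t\varphi}{1+t\varphi}\,f_j\Bigr),
\]
where $\varphi\in K^\times$ vanishes to high order on $X^\tau$. Proposition \ref{ift} gives $v\in G'(R)$ with $v\cdot(Mu)\in hC_c(R)$.

We let $t$ tend to infinity. By the extension theorem for places, $\C((t))$ has a valuation $\mathrm{val}$, possibly of higher rank, which is trivial on $\C$, has residue field $\C$, and satisfies $\mathrm{val}(t)<0$. Extend it to the field of fractions of $R$ by $\mathrm{val}(\sum g_j\otimes a_j)=\min\mathrm{val}(a_j)$, where the $g_j\in K$ are linearly independent over $\C$. This valuation is $\tau$-invariant, and its ring $V$ has residue field $K$. The element $Mu$ lies in $G(V)$ and reduces to $L$.

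Since the flag variety is proper, $v=nyg$ with $n\in N$, $y\in H'$ and $g\in G'(V)$. Then
\[
g\cdot(Mu)\in h_1C_c,\qquad h_1=(y^\tau)^{-1}c(y)\,h .
\]
The reduction of $g\cdot(Mu)$ is equivalent to $L$ and lies in the closure of $BcB$. Every other Bruhat cell in this closure is contained in a proper standard parabolic subgroup. Hence the reduction lies in $BcB$. So $g\cdot(Mu)$ is a $V$-point of $BcB$, and $h_1\in H(V)$.

It follows that $(c-1)\mathrm{val}(y)=0$. As $c$ is elliptic and the value group is torsion-free, $y\in H'(V)$. The reduction of $yg$ takes $L$ into $hC_c(K)$.

\subsection{Coxeter elements: reducible connections}

We use induction on the rank of $G'$; in rank $0$ there is nothing to prove. By the preceding subsection, after conjugation by $\dot w_0$, we may suppose that $L$ lies in a maximal parabolic subgroup $HG_J\overline U$ containing $\overline N$. Here $J$ consists of all simple roots but $\alpha_i$, and $G_J$ is the derived group of the Levi subgroup. Write $L=L_0u$ with $L_0\in(HG_J)(K)$ and $u\in\overline U(K)$.

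Let $c=c_1s_ic_2$ and $\gamma=c_1\alpha_i^\vee$. The coroot $\gamma$ and the simple coroots of $G_J$ form a basis of the coroot lattice. So $L_0\in h\gamma(a)G_J(K)$ for some $a\in K^\times$. By induction we may assume that $L_0=h\gamma(a)M_1M_2$, where $M_j\in(C_{c_j}\cap G_J)(K)$. By (\ref{xbar}),
\[
M:=h\gamma(a)M_1\bar x_i(a)M_2\in hC_c(K).
\]
Grade the Lie algebra $\overline{\mathfrak u}=\bigoplus_{j\ge1}\overline{\mathfrak u}_j$ of $\overline U$ by the coefficient of $-\alpha_i$. Then $M=L_0\exp f$ with $f\in\overline{\mathfrak u}_1(K)$. The semilinear automorphism $\phi=\Ad L_0^{-1}\circ\tau$ preserves the grading. The next lemma is a dimension count in the manner of Tsen's theorem.

\begin{lemma}\label{tsen}
There is a constant $\kappa$ such that for all large $k$ the equation
\begin{equation}\label{cob}
\phi(g)=\exp(b^ef)\,g
\end{equation}
has a solution $b\in K^\times$, $g=\exp\sum g_j\in\overline U(K)$, with $-k\le\ord_pb\le\kappa-k$ and $\ord_pg_j\ge-ejk$ at all $p\in X^\tau$.
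\end{lemma}

\begin{proof}
Fix $p_0\notin X^\tau$ and put $\Delta=k\sum_{p\in X^\tau}p+\sum_{n=1}^k\tau^np_0$. Write $\mathcal L(\Delta)$ for the Riemann--Roch space. We look for $b\in\mathcal L(\Delta)$ and $g_j\in\overline{\mathfrak u}_j\otimes\mathcal L(ej\Delta)$. We have $\tau^*\Delta\le\Delta+p_0$. So the component of degree $j$ of the logarithm of (\ref{cob}) is an equation in $\overline{\mathfrak u}_j\otimes\mathcal L(ej\Delta+\Delta')$, where $\Delta'\ge0$ does not depend on $k$.

Over $\C$, the number of equations thus exceeds the number of coordinates of $g$ by a bounded amount. The origin is a solution, so the variety of solutions has dimension at least $\dim\mathcal L(\Delta)-O(1)$. For given $b$, each $g_j$ is determined by the preceding ones up to a fixed vector of $\phi$. As $K^\tau=\C$, the fixed vectors form a space of dimension at most $\dim\overline{\mathfrak u}$. Hence the functions $b$ which occur form a constructible set of codimension at most $\kappa$ in $\mathcal L(\Delta)$, with $\kappa$ independent of $k$. For large $k$ the subspaces $\{0\}$ and $\mathcal L(\Delta-(\kappa+1)p)$, $p\in X^\tau$, have larger codimension, and we choose $b$ outside them.
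\end{proof}

Let $\lambda$ be $e$ times the $i$-th fundamental coweight. It is a cocharacter of $H'$ which commutes with $L_0$, and $\Ad\lambda(b)$ acts on $\overline{\mathfrak u}_j$ by $b^{-ej}$. For a solution of (\ref{cob}) and $t\ne0$ we obtain
\[
\bigl(\lambda(b)g\lambda(t)^{-1}\bigr)\cdot L=y_0Mu',
\]
where
\[
y_0=\lambda(b^\tau/b),\qquad u'=g'\lambda(b/t)\,u\,\lambda(b/t)^{-1}g'^{-1},\qquad g'=\lambda(b)g\lambda(b)^{-1}.
\]
The element $u'$ is polynomial in $t$ and equals $1$ at $t=0$. At the fixed points $y_0$ is a unit, the order of $\log g'$ is bounded below independently of $k$, and $\ord_pb^{-1}\ge k-\kappa$. So the level of $u'$ tends to infinity with $k$.

Let $\sigma$ be the Coxeter chart at $M$. By part (ii) of proposition \ref{ift}, for large $k$ we can solve $v\cdot(y_0Mu')=y_0\sigma(\zeta)$. By part (i) we can require the right-hand side to satisfy the genericity condition. Specialize the solution, with $t\neq0$. We find that $L$ is equivalent to a generic element of $h_1C_c(K)$, where $h_1/h$ is a unit on $X^\tau$. Proposition \ref{cartan} completes the proof for Coxeter elements.

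\subsection{Elliptic elements}

Let $w=s_{i_1}\cdots s_{i_\ell}$ be a reduced word of an elliptic element. Mark one occurrence of each simple reflection; the marked letters form a Coxeter element $c$. We already know that $L$ is equivalent to a point of $hC_c(K)$. Apply proposition \ref{ift}(i) in the Coxeter chart at this point, with $u=y=1$, and specialize. Since the map of lemma \ref{split}(ii) is dominant, we get an equivalent element $M\in h_1C_c(K)$ such that $h_1/h$ is a unit on $X^\tau$ and
\[
\tau^{m-1}(M)\cdots\tau(M)M\in Bw_0B .
\]
Write $M=h_1\prod s_{i_k}(a_k)\cdot n$, where $k$ runs over the marked positions and $n\in\cN$. Define a chart at $M$ on $B'\times\A^\ell\times B'$, centered at $(1,0,1)$, by
\[
\sigma(b,\zeta,b')=b\,h_1\sigma_1(\zeta_1)\cdots\sigma_\ell(\zeta_\ell)\,n\,b' ,
\]
where $\sigma_k(\zeta_k)=s_{i_k}(a_k+\zeta_k)$ if $k$ is marked and $\sigma_k(\zeta_k)=\bar x_{i_k}(\zeta_k^e)$ otherwise. By lemma \ref{split}(i), $\mu_\sigma$ is split at the origin.

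Each $\sigma_k$ dominates the corresponding projective line in the Bott--Samelson variety of our word. So $\sigma$ is a dominant rational map to $BwB\cap hG'$. By proposition \ref{ift}(i) and specialization, $M$ is equivalent to a generic element $\sigma(b,\zeta,b')\in(BwB)(K)$, where all $\zeta_k\ne0$ and the components of $b,b'$ in $H'$ are units on $X^\tau$.

By (\ref{xbar}), its Cartan component is $h_1$ times Weyl conjugates of these units and of the elements $\alpha_{i_k}^\vee(\zeta_k^{-e})$, with $k$ unmarked. The hypothesis of proposition \ref{cartan} is satisfied, and theorem \ref{red} follows for $w$.

\subsection{Arbitrary elements of full support}

We use the reduction method of Deligne and Lusztig \cite{DL} and two facts from \cite[sections 3.1, 3.2]{GP}. First, any element of $W$ can be brought to an element of minimal length in its conjugacy class by conjugations by simple reflections, none of which increases the length. Second, an element of minimal length in its class which has full support is elliptic.

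Since $M_2\cdot(M_1M_2)=M_2^\tau M_1$, for any $w'\in W$ the sets $hC_{w'}(K)\,C_{s_i}(K)$ and $C_{s_i}(K)\,hC_{w'}(K)$ meet the same equivalence classes. If $w\ne s_iws_i$ have equal length, these two elements are $w's_i$ and $s_iw'$ in some order, both products being reduced. They have the same support, and theorem \ref{red}, for all $h$, holds for one if and only if it holds for the other.

If $s_iws_i$ is shorter than $w$, write $w=w's_i$. Then $s_iw'<w'<w$, and $w'$ has full support. Formula (\ref{ss}) with $a=b=1$ gives $C_{s_i}(K)\subset C_{s_i}(K)C_{s_i}(K)$. Hence $C_{s_i}(K)\,hC_{w'}(K)$ contains $hC_{w'}(K)$, and the theorem for $w'$ implies the theorem for $w$. Induction on the length completes the proof in case (F1).

\subsection{Laurent series}\label{laurent}

\begin{lemma}\label{rational}
In cases {\rm(F2)} and {\rm(F3)}, for every $L\in G(K)$ there is $v\in G(K)$ with $v\cdot L\in G(\C(z))$.
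\end{lemma}

\begin{proof}
In case (F2) put $\phi=\Ad L^{-1}\circ\tau$. By the cyclic vector lemma, the system $(\phi-1)\xi=\eta$ on $\mathfrak g(K)$ is reduced by fixed difference operators to a scalar equation. Normalize its operator $\sum a_j\tau^j$ so that $\min\ord a_j=0$. Since $\sum a_j(0)q^{jn}\ne0$ for large $n$, this operator is bijective on $z^n\C[[z]]$ for large $n$. So there is a constant $\kappa$ such that the system has a solution with $\ord\xi\ge\ord\eta-\kappa$ whenever $\ord\eta$ is large.

The transformation $\exp(-\xi)$ then takes $L\exp\eta$ to $L\exp\eta'$, with $\ord\eta'\ge2(\ord\eta-\kappa)$. Iterating, we see that the orbit of $L$ is $z$-adically open. It therefore meets the dense subgroup $G(\C(z))$.

In case (F3) we use Birkhoff's argument. A holomorphic $G$-bundle on a compact Riemann surface is algebraic, and has a rational section by \cite[Theorem 1.9]{St}. The bundle defined by $L$ on $\C^\times/q^\Z$ thus gives a meromorphic solution of $Y^\tau=LY$ on a punctured disc. Use $Y$ as the transition function of a bundle on $\mathbb P^1$, along a circle free of its singularities. We get $Y=Y_0^{-1}Y_\infty$, where $Y_0$ is meromorphic inside the circle and $Y_\infty$ outside it. The relation $Y_\infty=Y_0Y$ extends $Y_\infty$ to $\mathbb P^1\setminus\{0\}$. Hence $Y_0\cdot L=Y_\infty^\tau Y_\infty^{-1}$ is meromorphic on $\mathbb P^1$.
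\end{proof}

Let $L\in hG'(K)$, and write the transformation of lemma \ref{rational} as $v=v'y$ with $v'\in G'(K)$ and $y\in H(K)$. Theorem \ref{red} for the pair $(L,h)$ is equivalent to the theorem for $(v\cdot L,\;y^\tau w(y)^{-1}h)$. So we may assume that $L$ is rational. Then the image of $h$ in $G/G'$ is rational, and $h=h_0\exp\xi$, where $h_0\in H(\C(z))$ and $\xi\in\mathfrak h'(K)$ has positive order.

The operator $\tau-w$ is bijective on series of positive order, whether formal or convergent. A transformation in $H'(K)$ therefore identifies $hC_w(K)$ with $h_0C_w(K)$, and we are reduced to case (F1). This completes the proof of theorems \ref{red} and \ref{main}.

\section{The $SL(2)$ case}

The cyclic vector lemma holds over any field with an automorphism of infinite order, and one may ask whether corollary \ref{cor} does too. It does not. For $G=SL(2)$ the orbit of $L$ meets $\cS$ if and only if there is a row $r=(r_1,r_2)\in K^2$ with
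\begin{equation}\label{det}
\det\begin{pmatrix}r^\tau L\\ r\end{pmatrix}=1 .
\end{equation}

Take first $K=\mathbb R(z)$, $\tau z=qz$ with $0<q<1$, and $L=\dot s_1^{-1}$. The determinant is $-r_1r_1^\tau-r_2r_2^\tau$, which is not positive for large real $z$. So the field of constants cannot be arbitrary.

Next take $K=\C(y,z)$ with $\tau z=qz$, $\tau y=(1+z)y$ and $0<|q|<1$. Let
\[
L=\begin{pmatrix}y&-z^{-1}\\ z&0\end{pmatrix}.
\]
For $r=(za,b)\ne0$ the determinant is
\[
z\,(q\,aa^\tau+qy\,a^\tau b+bb^\tau).
\]
Let $k$ be the smaller of the orders of $a$ and $b$ at $z=0$, and let $a_0,b_0\in\C(y)$ be their coefficients of $z^k$. The automorphism $\tau$ is trivial on the residue field $\C(y)$, so the determinant equals
\[
q^k(qa_0^2+qy\,a_0b_0+b_0^2)\,z^{2k+1}+\cdots .
\]
The discriminant $q^2y^2-4q$ is not a square in $\C(y)$, so this leading term is nonzero. The determinant always has odd order, and (\ref{det}) has no solution. Thus $L$ is an oper whose gauge orbit misses $\cM^s$, and theorem \ref{main} does not extend from curves to surfaces.

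\begin{thebibliography}{FKSZ}

\bibitem[A]{A} D. Arinkin, \emph{Irreducible connections admit generic oper structures}, arXiv:1602.08989.

\bibitem[BS]{BS} E. Brieskorn, K. Saito, \emph{Artin-Gruppen und Coxeter-Gruppen}, Invent. Math. 17 (1972), 245--271.

\bibitem[DL]{DL} P. Deligne, G. Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. 103 (1976), 103--161.

\bibitem[D]{D} V. Deodhar, \emph{On some geometric aspects of Bruhat orderings. I}, Invent. Math. 79 (1985), 499--511.

\bibitem[FKSZ]{FKSZ} E. Frenkel, P. Koroteev, D. Sage, A. Zeitlin, \emph{$q$-Opers, $QQ$-systems, and Bethe Ansatz}, arXiv:2002.07344.

\bibitem[FRS]{FRS} E. Frenkel, N. Reshetikhin, M. A. Semenov-Tian-Shansky, \emph{Drinfeld--Sokolov reduction for difference operators and deformations of $W$-algebras. I}, Comm. Math. Phys. 192 (1998), 605--629.

\bibitem[FZ]{FZ} E. Frenkel, X. Zhu, \emph{Any flat bundle on a punctured disc has an oper structure}, Math. Res. Lett. 17 (2010), 27--37.

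\bibitem[GE]{GE} \emph{Global existence of difference oper structures for reductive groups}, preprint (2026), arXiv:2612.19676.

\bibitem[GP]{GP} M. Geck, G. Pfeiffer, \emph{Characters of finite Coxeter groups and Iwahori--Hecke algebras}, Oxford University Press, 2000.

\bibitem[HH]{HH} D. Harbater, J. Hartmann, \emph{Patching over fields}, Israel J. Math. 176 (2010), 61--107.

\bibitem[HL]{HL} X. He, G. Lusztig, \emph{A generalization of Steinberg's cross-section}, J. Amer. Math. Soc. 25 (2012), 739--757.

\bibitem[HS]{HS} P. Hendriks, M. Singer, \emph{Solving difference equations in finite terms}, J. Symbolic Comput. 27 (1999), 239--259.

\bibitem[M]{M} W. Malten, \emph{From braids to transverse slices in reductive groups}, arXiv:2111.01313.

\bibitem[N]{Nie} S. Nie, \emph{Steinberg's cross-section of Newton strata}, arXiv:2307.12521.

\bibitem[NTY]{NTY} S. Nie, P. Tan, Q. Yu, \emph{Convex elements and Steinberg's cross-sections}, arXiv:2410.18865.

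\bibitem[SS]{SS} M. A. Semenov-Tian-Shansky, A. V. Sevostyanov, \emph{Drinfeld--Sokolov reduction for difference operators and deformations of $W$-algebras. II}, Comm. Math. Phys. 192 (1998), 631--647; arXiv:q-alg/9702016.

\bibitem[Se]{Se} A. Sevostyanov, \emph{Algebraic group analogues of the Slodowy slices and deformations of Poisson $W$-algebras}, Int. Math. Res. Not. (2011), 1880--1925.

\bibitem[St]{St} R. Steinberg, \emph{Regular elements of semisimple algebraic groups}, Publ. Math. IH\'ES 25 (1965), 49--80.

\end{thebibliography}
\end{document}
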